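\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\begin{proof}[Proof of the Claim]}{\end{proof}}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\stem}{\operatorname{stem}}
\newcommand{\arch}{\operatorname{arch}}
\newcommand{\own}{\operatorname{own}}
\newcommand{\work}{\operatorname{work}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{\Large A Polynomial Time Algorithm for\\ 3-Coloring Outerstring Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{outerstring} graph is the intersection graph of curves in a disk, each of which has an endpoint on the boundary. We prove that \textsc{List 3-Coloring}, even with costs, can be solved in deterministic polynomial time on outerstring graphs. The algorithm receives the graph and the order of the endpoints along the boundary. The curves may cross any number of times and are not part of the input.

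For the subclass of circle graphs, Ajaykrishnan E S, Ganian, Lokshtanov and Surianarayanan [SOSA 2026] gave a quasi-polynomial algorithm, and Lewandowski [2026] a polynomial one. For outerstring graphs the best known algorithm, due to Bieli\'nski, D\k{e}bski, Piecyk, Rz\k{a}\.zewski and \.Zuchowski [2026], takes the same input as ours and runs in quasi-polynomial time. As \textsc{$q$-Coloring} is \NP-hard on circle graphs for $q\ge4$, our result settles the complexity of coloring ordered outerstring graphs with any fixed number of colors.
\end{abstract}

\section{Introduction}

An \emph{outerstring graph} is a graph whose vertices can be drawn as curves in a disk, each starting on the boundary, so that two curves meet exactly when their vertices are adjacent. The class contains many of the standard geometric classes: circle graphs, polygon-circle graphs, interval filament graphs, grounded L-graphs, and intersection graphs of rays. Some outerstring graphs need exponentially many crossings in every drawing~\cite{BBD18}. It is therefore desirable to have algorithms that use only the graph and the order in which the curves start on the boundary. We call such an input an \emph{ordered outerstring graph}.

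Coloring these graphs with two colors is easy, and with four or more it is \NP-hard already for circle graphs~\cite{Unger88}. Three colors resisted for a long time. For circle graphs, where the problem is the same as finding a $3$-page book embedding with a prescribed vertex order, Unger~\cite{Unger92} announced a polynomial algorithm that was later found to be flawed~\cite{BRS24}. Ajaykrishnan E S, Ganian, Lokshtanov and Surianarayanan~\cite{AGLS26} then obtained running time $n^{O(\log n)}$. Their result has been improved in two directions. Lewandowski~\cite{Lew26} found a polynomial algorithm for circle graphs. Bieli\'nski, D\k{e}bski, Piecyk, Rz\k{a}\.zewski and \.Zuchowski~\cite{BDPRZ26} gave an $n^{O(\log^4 n)}$ algorithm for a class of ordered graphs that includes all ordered outerstring graphs, and left the existence of a polynomial algorithm open.

We give a polynomial algorithm for all ordered outerstring graphs. It handles lists and finds a coloring of minimum cost. In particular, \textsc{List 3-Coloring} is polynomial on each of the classes named above when a geometric model is supplied. The condition that the curves start on the boundary cannot be dropped: planar graphs are intersection graphs of curves~\cite{Sinden66}, and $3$-coloring them is \NP-hard~\cite{GJS76}.

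\subparagraph{Related Work.}
Outerstring graphs are $\chi$-bounded~\cite{RW19}, and a maximum weight independent set can be found in time polynomial in the size of a given drawing~\cite{KMPV17}. An, Oh and Xue~\cite{AOX24} showed that outerstring graphs of bounded arboricity have treewidth $O(\log n)$ and that the logarithm is necessary. This gives polynomial \textsc{3-Coloring} in the sparse case, but $3$-colorable outerstring graphs can be dense. Other recent progress on \textsc{List 3-Coloring} includes a quasi-polynomial algorithm for classes with polynomially many minimal separators~\cite{Rz26} and a polynomial one for graphs without long induced paths~\cite{HZ26}.

Several ideas in the outer layer of our proof come from earlier work. The plan of dividing the circle into four arcs and separating one of the two opposite pairs is from~\cite{AGLS26}. Dynamic programming over a decomposition that depends on the unknown coloring is used in~\cite{Lew26}. Working with the vertex order alone, through Observation~\ref{obs:cross}, follows~\cite{BDPRZ26}. Lemma~\ref{lem:bundles} combines duality with VC-dimension in the manner of~\cite{BLT14,MY16}, and we use iterative compression~\cite{RSV04}. The main new ingredient is Lemma~\ref{lem:interval}.

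\subparagraph{Proof Overview.}
A partial coloring \emph{covers} an edge if it colors at least one of its ends. We construct a polynomial family of partial colorings with the following property. For every $3$-coloring $f$ and every partition of the circle into four arcs, some member agrees with $f$ and covers all edges of a cut between two opposite arcs. Given this family, a short dynamic program finds an optimal coloring.

The construction reduces to a problem on a line. We have an interval that no edge jumps over, and we must find a point in it and cover all edges over that point. For a polynomial bound we can afford to guess only $O(\log n)$ bits about $f$. In a circle graph, $O(1)$ bits suffice to halve the interval, since one of two completely crossing sets of chords is monochromatic~\cite{AGLS26}. For strings, a single halving step may have to locate a change of color among many parallel strings. That takes $\log n$ bits per step, and $\log^2 n$ in total.

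Our algorithm does not halve anything. It tries to cover the edges over a vertex $u$ by guessing colors one at a time, starting from the top of the drawing. Either it succeeds, or it observes a large constant number of color changes between neighboring strings. Each change delimits a \emph{channel}, which is a new place at which to try. The algorithm runs on all these channels in parallel and stops when the first one succeeds.

No single branch of this recursion is guaranteed to make measurable progress. We analyze instead many branches at once, which may have made contradictory guesses. Suppose that $M$ branches with disjoint channels are all slow. We show that the strings queried by one of them are often already colored in another, so that they lead to different new channels. The result is more than $2M$ disjoint channels that are nearly as slow, and an expensive guess creates correspondingly more. Since there is room for at most $n$ disjoint channels, no branch is slow.

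\section{Preliminaries}

A \emph{string} is a simple polygonal arc in the closed upper half-plane that meets the horizontal axis exactly in one of its endpoints, its \emph{foot}. A graph $G$ with a linear order $<$ on $V(G)$ is an \emph{ordered outerstring graph} if it is the intersection graph of strings whose feet are distinct and appear in the order $<$. This is the definition above with the disk opened into a half-plane. The property is preserved by taking induced subgraphs, by reversing the order, and by shifting it cyclically.

In proofs we fix the strings. We identify a vertex with its string and, in inequalities and intervals, with its foot. The algorithms use only $G$ and $<$. All colorings are proper.

\begin{center}
\noindent\fbox{\begin{minipage}{0.85\textwidth}
\textsc{Outerstring Min-Cost List 3-Coloring}\\
\textbf{Input:} An $n$-vertex ordered outerstring graph $(G,<)$, lists $S(v)\subseteq\{1,2,3\}$, and integer costs $\omega(v,c)$ for $v\in V(G)$ and $c\in S(v)$.\\
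\textbf{Task:} Find a $3$-coloring $f$ with $f(v)\in S(v)$ for all $v$ that minimizes $\sum_v\omega(v,f(v))$, or report that there is none.
\end{minipage}}
\end{center}

\paragraph{Stems and Arches.}
We write $x\sim y$ for adjacency. An edge $xy$ with $x<y$ is \emph{over} every point of $(x,y)$. Two edges \emph{cross} if their four ends are distinct and alternate in the order.

For intersecting strings $w$ and $r$, let $\stem(w,r)$ be the part of $w$ from its foot to its first point on $r$. Together with the part of $r$ from its foot to this point, it forms a simple arc $\arch(w,r)$. By the Jordan curve theorem, the rest of the half-plane has two sides. The \emph{inside} contains the feet strictly between $w$ and $r$, and the \emph{outside} contains the other feet. A connected set that avoids the arch lies on one side. The following is immediate.

\begin{observation}\label{obs:cross}
If two edges cross, then an end of one is adjacent to an end of the other.
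\end{observation}

Let $r\sim w$. A third vertex $x$ \emph{passes} $(r,w)$ if $x\not\sim r$ and $x$ meets $\stem(w,r)$. This depends on the drawing, so we also need a version that an algorithm can test. We write $x\to(r,w)$ if some edge $xy$ crosses $rw$ and satisfies $x\not\sim r$, $y\not\sim r$ and $y\not\sim w$.

\begin{lemma}\label{lem:pass}
Let $r\sim w$.
\begin{enumerate}
\item[(a)] If $x\to(r,w)$, then $x$ passes $(r,w)$.
\item[(b)] Suppose that $x$ passes $(r,w)$, that $h$ lies between $x$ and $w$ while $r$ does not, and that $h\sim r$ and $h\not\sim w$. Then $x$ passes $(r,h)$, and $x$ meets $h$ before it meets $\stem(w,r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The connected set $x\cup y$ has a foot on each side of $\arch(w,r)$, so it meets the arch. The only intersection allowed is between $x$ and $\stem(w,r)$.

(b) The feet of $x$ and $w$ are on different sides of $\arch(h,r)$. Apart from its last point, $\stem(w,r)$ avoids $h\cup r$ and so lies on the side of $w$. Hence $x$ meets $\arch(h,r)$ before reaching this stem. As $x\not\sim r$, it does so on $\stem(h,r)$.
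\end{proof}

Let $H$ be an induced subgraph of $G$. A vertex $z$ of $G$, not necessarily in $H$, is \emph{exposed in $H$} if every edge of $H$ over $z$ has an end adjacent to $z$. It is then exposed in all induced subgraphs of $H$.

\begin{lemma}\label{lem:top}
Let $H$ be an ordered outerstring graph and let $p$ be a point of the axis that is not a foot of $H$. If $H$ has an edge over $p$, then it has one whose two ends are exposed in $H$.
\end{lemma}
\begin{proof}
The strings, together with a long segment of the axis, form a connected plane graph. Let $W$ be the part of the boundary walk of its outer face that runs along the upper side, from the left end of the segment to the right end. No point of $W$ is inside an arch. Hence $p\notin W$. Also, every string that meets $W$ is exposed, because a string that is not exposed lies inside the arch of an edge over it.

The strings with feet left of $p$, together with the segment up to $p$, form a closed set, and we define a second closed set on the right in the same way. These two sets cover the connected set $W$ and both meet it. So they share a point of $W$. It lies on a string from the left and on a string from the right.
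\end{proof}

\paragraph{Partial Colorings.}
A \emph{partial coloring} $\phi$ is a $3$-coloring of an induced subgraph, and $\phi\subseteq f$ means that $f$ extends $\phi$. We say that $\phi$ \emph{covers} an edge if it colors at least one of its ends. Uncolored vertices are \emph{live}, and they induce the \emph{live graph}. A live vertex \emph{sees} the colors of its colored neighbors.

We call $\phi$ \emph{closed} if every live vertex sees at most one color. In that case a common neighbor of two differently colored vertices is colored, with the third color. We use these two facts throughout. To form the \emph{closure} of $\phi$, repeatedly give the third color to a live vertex that sees two colors; the closure \emph{fails} if some live vertex sees all three. If $\phi\subseteq f$ for a $3$-coloring $f$ of $G$, then the closure does not fail and $f$ extends it.

\paragraph{Classes and Arcs.}
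In all lemmas below, $G$ comes with a fixed partition into four independent sets, called \emph{classes}. They are unrelated to the coloring we seek, and serve only to guarantee non-adjacency. An \emph{arc} is a set of vertices that is consecutive in the cyclic order.

\section{The Algorithm}

\begin{theorem}\label{thm:main}
\textsc{Outerstring Min-Cost List 3-Coloring} can be solved in deterministic polynomial time.
\end{theorem}

The theorem rests on the following lemma, in which lists and costs play no role.

\begin{lemma}\label{lem:family}
In time $n^{O(1)}$ one can compute a family $\cF$ of partial colorings with the following property. For every $3$-coloring $f$ of $G$ and every partition of $V(G)$ into nonempty arcs $A,B,C,D$ in cyclic order, there are an arc $I$ and a member $\phi\in\cF$ such that:
\begin{enumerate}
\item $I$ contains one of the four arcs and is disjoint from the opposite one;
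\item $\phi\subseteq f$, and $\phi$ covers all edges between $I$ and $V(G)\setminus I$.
\end{enumerate}
\end{lemma}

We first derive the theorem. The proof of the lemma occupies Subsections~\ref{sub:family}--\ref{sub:race}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that classes are given. Indeed, add the vertices one at a time and maintain a $3$-coloring of the current graph, ignoring lists and costs. The old coloring and the new vertex provide four classes for the next run of the algorithm. If some run finds no coloring, we reject.

Compute $\cF$ by Lemma~\ref{lem:family} and add all colorings of single vertices to it. An \emph{entry} is a pair $(X,\psi)$ such that $X\ne\emptyset$ is the complement of a union of at most $16$ arcs, $\psi$ is a partial coloring that is a union of at most $16$ members of $\cF$, and $\psi$ covers all edges leaving $X$. A list coloring $g$ of $G[X]$ is \emph{admissible} for the entry if $g\cup\psi$ is a well-defined partial coloring. We compare colorings of the same set by cost and break ties lexicographically.

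\medskip\noindent\textsf{ALG-Color:}
\begin{enumerate}
\item Process the entries $(X,\psi)$ in order of increasing $|X|$.
\begin{enumerate}
\item If $|X|=1$, the candidates are the list colorings of $X$. Otherwise they are the maps $g_1\cup g_2$, where $g_1,g_2$ are stored at entries whose sets partition $X$.
\item Store the best admissible candidate, if there is one.
\end{enumerate}
\item Return the coloring stored at $(V(G),\emptyset)$. If there is none, reject.
\end{enumerate}

\paragraph{Correctness.}
Anything returned is a list coloring. Suppose that a list coloring exists, and let $f$ be the best one. An arc is \emph{cheap} if some $\phi\in\cF$ with $\phi\subseteq f$ covers all edges leaving it. Single vertices are cheap, and so are complements of cheap arcs. A nonempty set is \emph{good} if it is the complement of a union of at most $16$ cheap arcs. Every good set $X$ has an entry $(X,\psi)$ with $\psi\subseteq f$.

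\begin{claim}\label{cl:split}
Every good set $X$ with $|X|\ge2$ can be partitioned into two good sets.
\end{claim}
\begin{claimproof}
Represent $X$ with as few cheap arcs as possible. If there are at most $15$, split off any single vertex. Otherwise there are $16$, none covered by the others. Cut the circle at a vertex of $X$ and sort the arcs. Every second arc gives eight pairwise disjoint ones.

Partition $V(G)$ into four arcs, each containing two of these eight, and take the cheap arc $I$ from Lemma~\ref{lem:family}. Both $I$ and its complement contain two of the $16$ arcs. Hence $X\setminus I$ and $X\cap I$ are each the complement of a union of at most $15$ cheap arcs. By minimality neither equals $X$, so both are nonempty.
\end{claimproof}

We show by induction on $|X|$ that every entry $(X,\psi)$ with $X$ good and $\psi\subseteq f$ stores $f|_X$. By Claim~\ref{cl:split} and induction, $f|_X$ is a candidate, and it is admissible. Let $g$ be any admissible coloring, and consider an edge $xy$ with $x\in X$ and $y\notin X$. If $\psi$ colors $x$, then $g(x)=f(x)\ne f(y)$. Otherwise $\psi$ colors $y$, and $g(x)\ne\psi(y)=f(y)$. So replacing $f|_X$ by $g$ gives a list coloring of $G$. As $f$ is best, $g$ is not better than $f|_X$. This completes the induction, and the algorithm returns $f$.

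\paragraph{Running Time.}
There are $n^{O(1)}$ entries, and each is computed by examining all pairs of earlier ones.
\end{proof}

\subsection{Finding a Family of Cuts (Proof of Lemma~\ref{lem:family})}\label{sub:family}

We begin with the edges that directly join opposite arcs.

\begin{lemma}\label{lem:bundles}
Let $A,B,C,D$ be possibly empty arcs that partition $V(G)$ in cyclic order. In time $n^{O(1)}$ one can compute a family of partial colorings such that every $3$-coloring $f$ extends a member that covers all $A$--$C$ edges or covers all $B$--$D$ edges.
\end{lemma}
\begin{proof}
We use the approximation theorem of Vapnik and Chervonenkis~\cite{VC71}. For every $d$ there is an $s$ such that, for every finite set system of VC-dimension at most $d$ and every probability distribution on its points, some multiset of $s$ points estimates the probability of every set to within $1/16$.

The neighborhoods of $G$ shatter no set of $37$ vertices. Such a set would contain $w_1<\dots<w_{10}$ in one class. For $i\le5$, choose $x_i$ whose neighbors among these ten are exactly $w_i$ and $w_{i+5}$. The connected sets $w_i\cup x_i\cup w_{i+5}$ have alternating feet, so they pairwise intersect. Then $x_1,\dots,x_5$ form a clique, which is impossible with four classes. By the Sauer--Shelah lemma, the neighborhoods have $O(m^{36})$ traces on any $m$ vertices.

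If one of the two edge sets is empty, the empty coloring suffices, so assume otherwise and fix $f$. A \emph{hypothesis} is a tuple $(b,d,\alpha,\beta)$, where $bd$ is a $B$--$D$ edge and $\alpha,\beta$ are colors. It \emph{predicts} $\alpha$ for each neighbor of $b$ and $\beta$ for each neighbor of $d$. By Observation~\ref{obs:cross}, it makes a prediction for some end of every $A$--$C$ edge. It \emph{errs} on such an edge if one of its predictions for the two ends disagrees with $f$.

Consider the $0/1$ matrix that records which hypotheses err on which edges. A row or column, restricted to $m$ positions, is determined by two colors and two traces of neighborhoods on at most $2m$ vertices. So there are $O(m^{72})$ restrictions, and both the rows and the columns have bounded VC-dimension.

By the minimax theorem, there is either a distribution on edges under which every hypothesis errs with probability at least $1/8$, or a distribution on hypotheses that errs on every edge with probability at most $1/8$. Hence, for an absolute constant $s$, one of the following holds.
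\begin{enumerate}
\item There are $s$ edges such that every hypothesis errs on one of them. Color their ends as in $f$. For each $B$--$D$ edge $bd$, one of $b,d$ now sees two colors, since otherwise some hypothesis would not err. So the closure covers all $B$--$D$ edges.
\item There are $s$ hypotheses, fewer than $s/4$ of which err on any given edge. Give an end of an $A$--$C$ edge the color $c$ if more than $s/4$ of them predict $c$ for it. All colors given in this way agree with $f$. On each $A$--$C$ edge more than $3s/4$ hypotheses do not err, so one end receives a color.
\end{enumerate}
In both cases the partial coloring is specified by $O(1)$ vertices and colors. We enumerate all such specifications.
\end{proof}

The next lemma is the core of the paper. We prove it in Subsection~\ref{sub:race}.

\begin{lemma}\label{lem:interval}
Let $V(G)$ be partitioned into consecutive, possibly empty, intervals $L<J<R$ with no $L$--$R$ edge. In time $n^{O(1)}$ one can compute a family of partial colorings with the following property. Every $3$-coloring of $G$ extends a member that covers all edges between $L\cup J_1$ and $J_2\cup R$, for some partition of $J$ into a prefix $J_1$ and a suffix $J_2$.
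\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
Let $\cQ$ consist of the empty coloring and the outputs of Lemma~\ref{lem:bundles} for all partitions into four arcs. Consider every such partition $A,B,C,D$ and every partial coloring $\psi$ that covers both the $A$--$C$ edges and the $B$--$D$ edges, and is the union of two members of $\cQ$ and at most one further colored vertex. Delete the vertices colored by $\psi$. Apply Lemma~\ref{lem:interval} to what remains of $G[A\cup B\cup C]$ with middle interval $B$, and to what remains of $G[C\cup D\cup A]$ with middle interval $D$. Put into $\cF$ every partial coloring that is the union of $\psi$ and one output of each call.

Now fix $f$ and $A,B,C,D$. Call an edge set \emph{easy} if it is covered by a member of $\cQ$ that $f$ extends. By Lemma~\ref{lem:bundles} and symmetry, assume that the $A$--$C$ edges are easy. Move vertices from $B$ to $A$ one at a time until the $B$--$D$ edges are easy. This happens at the latest when $B$ is empty. If any vertex was moved, then the $A$--$C$ edges were easy before the last move, again by Lemma~\ref{lem:bundles}. Coloring the last moved vertex as well, we obtain a coloring $\psi\subseteq f$ of the above form for the resulting partition.

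The two calls for $\psi$ have outputs that $f$ extends, and these come with splits of $B$ and $D$. Let $I$ consist of $A$ and the parts of $B$ and $D$ next to it. An edge leaving $I$ is an $A$--$C$ edge, a $B$--$D$ edge, or an edge within $A\cup B\cup C$ or within $C\cup D\cup A$. In each case it is covered.
\end{proof}

\subsection{States}\label{sub:states}

A state describes a place where we try to cut the graph. A \emph{left-facing state} $\sigma$ consists of a closed partial coloring $\phi$, a \emph{pivot} $u$, a \emph{mate} $u'>u$, \emph{walls} $v_1,\dots,v_k$ with $k\ge1$, and a vertex $a<u$. The pivot and mate are non-adjacent, are exposed in the live graph, and have different colors $\alpha=\phi(u)$ and $\beta=\phi(u')$. Every wall is adjacent to both, and thus has the third color $\gamma$. In addition, the state has one of two forms.
\begin{description}
\item[Open.] We have $v_1<\dots<v_k=a$, the wall $v_1$ is exposed in the live graph, and
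\begin{equation}\label{eq:stem}
\text{for $i\ge2$, no live vertex in $(v_1,v_i)$ meets $\stem(u',v_i)$.}
\end{equation}
\item[Guarded.] We have $k=1$ and $v_1\notin[a,u']$. The \emph{guard} $a$ has color $\beta$ and satisfies $a\sim v_1$ and $a\not\sim u$. Moreover,
\begin{equation}\label{eq:seal}
\text{every live edge over $v_1$ has an end that sees $\gamma$.}
\end{equation}
\end{description}
Note that \eqref{eq:seal} also holds in open states. \emph{Right-facing} states are the mirror images of left-facing ones. All definitions and lemmas for left-facing states apply to them by reflection. The algorithm never has to test these conditions; we will prove that the states it creates satisfy them.

The \emph{channel} of $\sigma$ is the interval $(u,u')$. Its \emph{strips} are the \emph{transit strips} $(v_i,v_{i+1})$ and the \emph{landing strip} $(a,u)$. For $x<u$, let $v(x)$ be the last wall left of $x$, or $v_1$ if there is none. This is constant on each strip, and we call it the \emph{wall of the strip}. The \emph{zone} of $\sigma$ is $(a,u')$. Its \emph{window} is the smallest closed interval containing the channel and all strips.

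We divide the live edges $xy$ with $x<u<y$ into four types and \emph{designate} one end of each.
\begin{itemize}
\item Type \textsf{I}: $y\sim u$. The designated end is $y$.
\item Type \textsf{II}: $y\not\sim u$ and $y\sim v(x)$. The designated end is $y$.
\item Types \textsf{T} and \textsf{L}: $y\not\sim u$ and $y\not\sim v(x)$. The designated end is $x$. The type is \textsf{T} if $x$ lies in a transit strip, and \textsf{L} otherwise.
\end{itemize}
Since $u$ is exposed, $x\sim u$ for all types except \textsf{I}.

\begin{lemma}\label{lem:types}
For types \textsf{I} and \textsf{II}, the vertex $y$ lies in the channel. For type \textsf{II}, it is adjacent to $v(x)$ and to all later walls. For types \textsf{T} and \textsf{L}, the vertex $x$ lies in a strip and $x\to(v(x),u)$.
\end{lemma}
\begin{proof}
Let the type be \textsf{I} and suppose that $y>u'$. As $y$ sees $\alpha$ and $u'$ is exposed, $x$ sees $\beta$. By \eqref{eq:seal} the edge is not over $v_1$, so it crosses $v_1u'$ and witnesses $x\to(v_1,u')$. Lemma~\ref{lem:pass} gives $x\sim u$. Then $x$ sees two colors, a contradiction.

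For the other types $x$ sees $\alpha$. Suppose that $y$ sees $\gamma$. Then neither end is adjacent to $u'$, so $y<u'$. For each wall $v$ in $(x,y)$, the edge $xy$ crosses $vu'$, and Observation~\ref{obs:cross} gives $y\sim v$. This proves the claims for type \textsf{II}.

Finally let the type be \textsf{T} or \textsf{L}. If the edge were over $v_1$, then $y$ would see $\gamma$ by \eqref{eq:seal}, and the previous paragraph would give $y\sim v_1=v(x)$. So it is not over $v_1$. It therefore crosses $v(x)u$, which shows $x\to(v(x),u)$. In an open state it also follows that $x>v_1$. In a guarded state $x<a$ is impossible, since Lemma~\ref{lem:pass} would give $x\sim a$ and $x$ would see $\beta$. Thus $x$ lies in a strip.
\end{proof}

\paragraph{The Query List.}
Let $H_0$ be the live graph. Suppose that $H_{i-1}$ has an edge over $u$. Call such an edge \emph{ready} if its designated end is exposed in $H_{i-1}$. By Lemma~\ref{lem:top} a ready edge exists. Choose a ready edge of type \textsf{I} if possible, and otherwise a ready edge whose left end is leftmost. Let $z_i$ be its designated end, give $z_i$ the type of this edge, and put $H_i=H_{i-1}-z_i$.

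The process ends with a list $z_1,\dots,z_m$ such that $H_m$ has no edge over $u$. The list depends only on $\sigma$, and not on the colors that we will guess for it.

\paragraph{Markers.}
We will compare the listed vertices with certain vertices that are already colored. A vertex $h$ in a strip with wall $v$ is a \emph{marker} if $h\to(v,z)$ for some $z\ge u'$ such that $v\notin(h,z)$, and $z=u'$ or $z\not\sim u'$. Here the relation $\to$ is evaluated in all of $G$. By Lemma~\ref{lem:pass}, such a vertex passes $(v,u')$ and $(v,u)$. The walls of an open state also count as markers. Every marker is adjacent to $u$ and $u'$, so it has color $\gamma$.

\begin{lemma}\label{lem:markers}
If the edge $xy$ chosen in step $i$, with $x<y$, is not of type \textsf{I}, then every marker $h<x$ is exposed in $H_{i-1}$.
\end{lemma}
\begin{proof}
The first wall of an open state is exposed, so let $h\ne v_1$. Put $H=H_{i-1}$ and $\pi=\stem(u',h)$. Let $v=h$ if $h$ is a wall, and $v=v(h)$ otherwise. In both cases $\pi\subseteq\stem(u',v)$.

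Let $Y$ be the set of vertices of $H$ left of $u$ that meet $\pi$. A vertex $c\in Y$ sees $\beta$, so it avoids $\arch(u,v)$. Apart from its last point, $\stem(u',v)$ avoids this arch too. Hence $c$ and the foot of $u'$ are on the same side of it. As $c<u<u'$, this forces $c<v<u$. Using \eqref{eq:stem} if $v\ne v_1$, we get $c<v_1<u$.

Consider an edge $cd$ of $H$ with $c\in Y$ and $d>v_1$. By \eqref{eq:seal}, $d$ sees $\gamma$. Neither end is adjacent to $u$, so $d<u$. If $cd$ is over a neighbor $w$ of $u$, then it crosses $wu$ and so has an end adjacent to $w$. It follows that exposure in $H-Y$ implies exposure in $H$ for $h$, for neighbors of $u$ in strips, and for vertices right of $u$.

Now apply Lemma~\ref{lem:top} at the point $u$ to the ordered outerstring graph formed by the strings of $H-Y$, the string $h$, and the string $\pi$. The edge $h\pi$ is over $u$, so we obtain an edge $x'y'$ with $x'<u<y'$ whose ends are exposed in this graph. If $x'=h$, we are done.

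Otherwise $x'$ is in $H-Y$, so it avoids $\pi$ and $x'y'$ is an edge of $H$. By the previous paragraph but one, this edge is ready. By the choice of $xy$ it is not of type \textsf{I}. So $x'$ sees $\alpha$ and $x'\not\sim h$. As $x'$ is exposed and meets neither $h$ nor $\pi$, the edge $h\pi$ is not over $x'$. Thus $x'<h<x$, contradicting the choice of $xy$.
\end{proof}

\subsection{Expanding a State}\label{sub:expand}

A \emph{track} is a pair consisting of a type and a class, so there are $16$ tracks. Each listed vertex belongs to the track given by its type and class. A marker that is not a wall belongs to the track of its class and of type \textsf{T} or \textsf{L}, according to its strip. The walls of an open state belong to all four tracks of type \textsf{T}.

Fix a track and a time $i\in\{0,\dots,m\}$. The \emph{frontier} is the leftmost marker of the track that is not exposed in $H_i$, or $+\infty$ if there is none. The \emph{members} of the track at time $i$ are its vertices among $z_1,\dots,z_i$ and its markers left of the frontier. We record three properties, the last two of which use Lemma~\ref{lem:markers}.
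\begin{itemize}
\item All members are exposed in $H_i$.
\item All members are left of the frontier.
\item From time $i-1$ to time $i$, the track gains at most one listed vertex, and then possibly some markers at its right end.
\end{itemize}

A \emph{guess at time $i$} gives each of $z_1,\dots,z_i$ one of the two colors that it does not see in $\phi$. The members of a track then use $\beta$ and one other color, which is $\alpha$ for type \textsf{II} and $\gamma$ otherwise. A \emph{change} is a pair $y<y'$ of consecutive members of a track with different colors. It is a \emph{descent} if $y$ has color $\beta$.

Put $K=2241$. We extend guesses one vertex at a time, starting at time $0$. A guess is a \emph{stop}, and is not extended further, as soon as some track has at least $K$ descents. A guess that reaches time $m$ without being a stop is \emph{final}. For a stop or final guess, let $\phi'$ be the closure of its union with $\phi$. We discard the guess if this union is improper or the closure fails. Every $3$-coloring that extends $\phi$ extends one of the resulting colorings $\phi'$. For a final guess, $\phi'$ covers all edges over $u$.

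There are no descents at time $0$, and a step adds at most two to a track. So in all these guesses each track has at most $K+1$ descents and at most $2K+3$ changes. Hence there are $n^{O(1)}$ guesses, and they can be enumerated in polynomial time.

\paragraph{Children.}
Consider a stop at time $i$. Each of its changes $y<y'$ defines a \emph{child}, with coloring $\phi'$ and channel $(y,y')$, according to the type of the track.
\begin{description}
\item[Type \textsf{I}.] The child is left-facing and open, with pivot $y$ and the single wall $u$.
\item[Type \textsf{II}.] The child is left-facing with pivot $y$. If $\sigma$ is open, the child is open with walls $v_j,\dots,v_k$, where $v_j$ is the last wall exposed in $H_i$. If $\sigma$ is guarded, the child is guarded with wall $v_1$. Its guard is $a$ if $\phi'(y)=\alpha$, and $u$ if $\phi'(y)=\beta$.
\item[Type \textsf{L}.] Let $\Omega$ be the set of neighbors of $v_k$ in the class of $u$. The child is right-facing and open with pivot $y'$. Its walls are the vertices of $\Omega\cap(y',u]$, the first wall being $u$.
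\item[Type \textsf{T}.] The pivot is the vertex $x\in\{y,y'\}$ of color $\beta$. It is a listed vertex in some strip $(v_l,v_{l+1})$. The child is guarded. Its guard is $v_l$ if $x=y$, and $v_{l+1}$ if $x=y'$. Its wall $w$ is the first vertex right of $v_{l+1}$ that is in the class of $u$ and is adjacent to both $v_l$ and $v_{l+1}$. This vertex exists and satisfies $w\le u$.
\end{description}

\begin{lemma}\label{lem:children}
Every child is a state, and its window lies within the window of $\sigma$. Moreover, the zone of the child lies in the channel of $\sigma$ for type \textsf{I}, in the zone of $\sigma$ for type \textsf{II}, and in $(v_l,v_{l+1})$ for type \textsf{T}. For type \textsf{L}, the zone and all strips of the child lie in the landing strip of $\sigma$.
\end{lemma}
\begin{proof}
The names $\alpha,\beta,\gamma$ refer to $\sigma$, and ``live'' refers to $\phi'$ unless stated otherwise. The live graph is contained in $H_i$, so $y$ and $y'$ are exposed in it. They are non-adjacent, because they are in one class, or one is a wall and the other is a listed vertex that sees $\alpha$ in $\phi$. For type \textsf{T}, both lie in $[v_l,v_{l+1}]$, since all walls left of the frontier are members. The claims on locations now follow from the definitions and Lemma~\ref{lem:types}. We check the remaining conditions for each type.

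\medskip\noindent\textit{Type \textsf{I}.} The wall $u$ is exposed and is adjacent to $y$ and $y'$.

\medskip\noindent\textit{Type \textsf{II}.} In $\phi$, both $y$ and $y'$ are live and see $\gamma$. So they are adjacent to none of $u$, $u'$ and a possible guard. If $\sigma$ is guarded, the new guard has the color of $y'$, is adjacent to $v_1$, and is not adjacent to $y$. Condition \eqref{eq:seal} is inherited.

Let $\sigma$ be open. If $xy$ is the edge for which $y$ was listed, then $v(x)$ is exposed in $H_i$, because it is $v_1$ or by Lemma~\ref{lem:markers}. So $v(x)\le v_j$, and by Lemma~\ref{lem:types} the vertex $y$ is adjacent to $v_j,\dots,v_k$. The same holds for $y'$.

To prove \eqref{eq:stem}, let $l>j$ and let $c\in(v_j,v_l)$ be a live neighbor of $y'$. It does not see $\gamma$, so it avoids $v_l$. It avoids $\stem(u',v_l)$ by \eqref{eq:stem} for $\sigma$. Hence $c$ is outside $\arch(u',v_l)$. Apart from its last point, $\stem(y',v_l)$ is inside this arch, so $c$ does not meet it.

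\medskip\noindent\textit{Type \textsf{L}.} Both $y$ and $y'$ pass $(v_k,u)$. By Lemma~\ref{lem:pass}(b) they are adjacent to all walls of the child. The first wall $u$ is exposed.

It remains to prove the mirror image of \eqref{eq:stem}. Let $h\ne u$ be a wall of the child and let $c\in(h,u)$ be a live neighbor of $y$. Regard $\pi=\stem(u,v_k)$ as a string. The vertex $c$ sees the color of $y$, so it avoids $y'$ and $u$, and lies inside $\arch(y',\pi)$. By Lemma~\ref{lem:pass}(b), $\stem(y,h)$ avoids $\pi$. It also avoids $y'$, so it lies outside this arch and does not meet $c$.

\medskip\noindent\textit{Type \textsf{T}.} Each of $y,y'$ is one of $v_l,v_{l+1}$ or passes $(v_l,u)$. By the choice of $w$ and Lemma~\ref{lem:pass}(b), both are adjacent to $w$. So $w$ has color $\alpha$. The guard has the color $\gamma$ of the mate, is adjacent to $w$, and is not adjacent to $x$.

To prove \eqref{eq:seal}, suppose that $cd$ is a live edge with $c<w<d$ and that neither end sees $\alpha$. As $u$ is exposed, $d<u$. A live vertex of $(x,u)$ that is adjacent to $v_l$ is not adjacent to $u$, so by Lemma~\ref{lem:pass}(b) it would be adjacent to $x$ and see two colors. Hence there is no such vertex, and in particular $d\not\sim v_l$.

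The edge $cd$ either crosses $v_lw$ or is over $v_l$, which is exposed by Lemma~\ref{lem:markers}. In both cases $c\sim v_l$. Therefore $c<x$ and $c\not\sim x$. Now $cd$ crosses $ux$ and witnesses $d\to(u,x)$. By Lemma~\ref{lem:pass}, with $h=v_{l+1}$, the vertex $d$ is adjacent to both $x$ and $v_{l+1}$. It sees two colors, a contradiction.
\end{proof}

\subsection{Counting Disjoint Channels}\label{sub:count}

This subsection is used only in the analysis. A set of left-facing states is \emph{compatible} if their channels are pairwise disjoint and the following holds for any two of them, say $\sigma$ with its channel left of that of $\tau$.
\begin{enumerate}
\item[(C1)] A transit strip of $\sigma$ and a transit strip of $\tau$ are equal or disjoint.
\item[(C2)] If their zones intersect, then they have the same last wall.
\item[(C3)] If they share a transit strip or their zones intersect, then the pivot of $\sigma$, the mate of $\sigma$ and the pivot of $\tau$ are in one class.
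\end{enumerate}
Compatible sets of right-facing states are defined by reflection. Nothing is required of the partial colorings, which may contradict each other. A compatible set has at most $n$ states.

\begin{lemma}\label{lem:compatible}
Let $\cS$ be compatible. Among any $N$ children of stops of states in $\cS$ that have pairwise disjoint channels, at least $N/32$ form a compatible set.
\end{lemma}
\begin{proof}
Assume that $\cS$ is left-facing, and keep at least $N/16$ children that come from the same track. Unless its type is \textsf{T}, all their pivots and mates are in one class, which gives (C3).

\medskip\noindent\textit{Type \textsf{I}.} The children have no transit strips. If two zones intersect, then so do the channels of the parents. The parents are then equal, and the children have the same wall.

\medskip\noindent\textit{Type \textsf{II}.} Each child keeps the last wall and some of the transit strips of its parent, and its zone lies in that of its parent. So (C1) and (C2) are inherited.

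\medskip\noindent\textit{Type \textsf{L}.} If strips or zones of two children intersect, then the zones of their parents intersect. By (C2) and (C3), the two children use the same set $\Omega$. Their transit strips lie between consecutive vertices of $\Omega$, so (C1) holds.

Suppose that children with channels $(y_1,y_1')$ and $(y_2,y_2')$, in this order, violate (C2). Their zones are $(y_i,\ell_i)$, where the last wall $\ell_i$ is the first vertex of $\Omega$ right of $y_i'$. The zones intersect and $\ell_1\ne\ell_2$, so $\ell_1\in(y_2,y_2']$. Thus each child violates (C2) with at most one child to its right. The violations form a forest, and we can keep half of the children without any.

\medskip\noindent\textit{Type \textsf{T}.} Keep at least half of the children, all facing the same way. They have no transit strips. If two zones intersect, then by (C1) they lie in a common transit strip of the parents. By (C3) the pivots of the parents are in one class. So both children choose the same wall $w$, giving (C2).

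The pivots of the children are in the class of the track. The mate that occurs in (C3) lies weakly between the two pivots. It is thus inside the strip and is not a wall, so it is in that class too.
\end{proof}

Let $P$ be a finite set of points of the axis, none of them a foot. These points divide the axis into \emph{cells}. A stop is \emph{pierced} by $P$ if the channel of each of its children contains a point of $P$. A track of a state $\sigma$ \emph{owns} a cell if the cell contains a listed vertex of this track and no marker of this track. Let $\own_P(\sigma)$ be the number of owned cells, summed over the $16$ tracks. Put $Q=16(2K+4)+1$.

\begin{lemma}\label{lem:pierced}
Let $t=\own_P(\sigma)$. Then $P$ pierces at most $(2t+3)^Q$ stops of $\sigma$, and none if $t<K$.
\end{lemma}
\begin{proof}
Consider a pierced stop at time $i$ and one of its tracks. Members in the same cell have the same color. Let $x$ be a member of color $\beta$. Then $x$ is a listed vertex, and no marker in its cell is a member. So the cell of $x$ is owned or contains the frontier. If $x$ is the left vertex of a descent, then there is a member in a later cell, and the frontier lies beyond it. In this case the cell of $x$ is owned.

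Different descents of a track start in different cells. Some track has at least $K$ descents, so $t\ge K$.

We next bound the number of possible times $i$. Some track has more descents at time $i$ than at time $i-1$. Hence one of its descents involves a cell that had no member at time $i-1$. The left cell of this descent is owned. The right cell is owned or contains a marker. In the second case it is the first cell with a marker after the left cell, because any marker in between would be a member.

Call a cell \emph{special} for a track if it is owned, or is the first cell with a marker after an owned cell. Over all tracks there are at most $2t$ special cells, and $i$ is the time at which one of them gets its first member. Membership does not depend on the guess, so there are at most $2t$ possible times.

Finally, fix $i$. The channel of each change contains an endpoint of the cell of its vertex of color $\beta$. For each track there are at most $2t+2$ such endpoints. The colors of the members are determined by the color of the first member and one such endpoint for each of the at most $2K+3$ changes. This leaves at most $(2t+3)^{2K+4}$ possibilities per track. The product over the tracks and times is at most $(2t+3)^Q$.
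\end{proof}

The purpose of markers is that compatible states cannot own the same cells many times.

\begin{lemma}\label{lem:own}
If $\cS$ is compatible, then $\sum_{\sigma\in\cS}\own_P(\sigma)\le16\,(|P|+1+2|\cS|)$.
\end{lemma}
\begin{proof}
Assume that $\cS$ is left-facing, and fix a track. The listed vertices of a state in this track lie in one interval, its \emph{range}. This is the channel for types \textsf{I} and \textsf{II}, the landing strip for type \textsf{L}, and $(v_1,v_k)$ for type \textsf{T}. All but at most two of the cells that a state owns are contained in its range. It therefore suffices to show that no cell is owned by two states $\sigma,\tau$ and contained in both ranges.

For types \textsf{I} and \textsf{II} the ranges are disjoint. For the other types, let the channel of $\sigma$ be left of that of $\tau$. Let $z$ be the pivot of $\tau$, and let $x$ be a vertex of the cell that $\tau$ lists in this track. Then $x$ lies in a strip of $\tau$ and in a strip of $\sigma$ of the same kind. For type \textsf{T} this uses that the cell contains no wall of $\sigma$.

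By (C1) or (C2), the two strips have the same wall $v$. Lemma~\ref{lem:types} for $\tau$ gives $x\to(v,z)$, and $v\notin(x,z)$. The vertex $z$ is equal to the mate of $\sigma$ or lies right of it, and by (C3) the two are in one class. Hence $x$ is a marker of $\sigma$ in this track, and $\sigma$ does not own the cell.
\end{proof}

\subsection{Racing the Children (Proof of Lemma~\ref{lem:interval})}\label{sub:race}

The children of a stop all have the same partial coloring, so it is enough to solve any one of them. We do not know which is easiest, and so we run them side by side.

\medskip\noindent\textsf{ALG-Race($\sigma$):}
\begin{enumerate}
\item \emph{Expand} $\sigma$: compute its final guesses, its stops and their children. Output $\phi'$ for each final guess.
\item Handle the stops one after another. For a stop, start \textsf{ALG-Race} on each of its children. Advance these calls in turn, by one expansion at a time, until one of them terminates. Then abandon the others.
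\end{enumerate}

A stop has at least one child and at most $\kappa=16(2K+3)$ children. Each child colors more vertices than its parent, so the recursion has depth at most $n$. Define
\[
\work(\sigma)=1+\kappa\sum_{\text{stops }o\text{ of }\sigma}\ \min_{\text{children }\tau\text{ of }o}\work(\tau).
\]
By induction, \textsf{ALG-Race}$(\sigma)$ performs at most $\work(\sigma)$ expansions, including those in recursive calls.

\begin{lemma}\label{lem:race}
For every state $\sigma$, \textsf{ALG-Race}$(\sigma)$ runs in time $n^{O(1)}$. Every $3$-coloring that extends the partial coloring of $\sigma$ extends an output that colors some vertex in the window of $\sigma$ and covers all edges over that vertex.
\end{lemma}
\begin{proof}
\textit{Correctness.} The $3$-coloring agrees with a final guess or with a stop. In the first case the pivot is the required vertex. In the second case, apply induction to the child whose call terminated. Its window lies in that of $\sigma$ by Lemma~\ref{lem:children}.

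\medskip\noindent\textit{Running time.} An expansion takes polynomial time, so it suffices to bound the work. Put
\[
\Gamma=2^{13Q},\qquad \Delta=4\kappa\Gamma^2,\qquad \varepsilon=1/\log_2\Delta .
\]
For $\mu>0$, let $N(\mu)$ be the largest size of a compatible set of states of $G$ that all have work at least $\mu$. There are finitely many states, so some $\lambda>0$ maximizes $N(\lambda)\lambda^{\varepsilon}$. We will show that $\lambda\le2$. This suffices: a single state is compatible, so every state $\sigma$ satisfies $\work(\sigma)^\varepsilon\le N(\lambda)\lambda^\varepsilon\le n2^\varepsilon$, that is,
\[
\work(\sigma)\le2n^{\log_2\Delta}.
\]

Let $\cS$ be a compatible set of $M=N(\lambda)\ge1$ states of work at least $\lambda$. For $j\ge1$ put $\mu_j=\lambda\Delta^{-j}$. The choice of $\lambda$ gives $N(\mu_j)\le2^jM$.

Consider all children of stops of states in $\cS$ that have work at least $\mu_j$. By Lemma~\ref{lem:compatible}, at most $32\cdot2^jM$ of them have pairwise disjoint channels. For a finite family of intervals, the least number of points that meet them all equals the largest number of disjoint ones. So there is a set $P_j$ of at most $32\cdot2^jM$ points meeting all these channels. The channels are open, so we may choose $P_j$ to avoid the feet. By Lemma~\ref{lem:own},
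\[
\sum_{\rho\in\cS}\own_{P_j}(\rho)\le16\,(32\cdot2^jM+3M)\le560\cdot2^jM.
\]
Multiply by $4^{-j}$, sum over $j\ge1$, and average over $\cS$. We obtain one state $\rho\in\cS$ such that
\[
\own_{P_j}(\rho)\le560\cdot4^j\qquad\text{for all }j\ge1.
\]

The \emph{value} of a stop is the least work of its children. A stop of $\rho$ of value at least $\mu_j$ is pierced by $P_j$. Since $560\cdot4<K$, Lemma~\ref{lem:pierced} shows that there is no such stop for $j=1$. For $j\ge2$ it shows that there are at most $(1120\cdot4^j+3)^Q\le\Gamma^j$. Grouping the stops by the interval $[\mu_j,\mu_{j-1})$ that contains their value, we get
\[
\lambda\le\work(\rho)\le1+\kappa\sum_{j\ge2}\Gamma^j\lambda\Delta^{1-j}\le1+\kappa\lambda\cdot\frac{2\Gamma^2}{\Delta}=1+\frac\lambda2 .
\]
Hence $\lambda\le2$.
\end{proof}

It remains to reach a first state. This is done only once, so we can afford polynomially many branches.

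\begin{proof}[Proof of Lemma~\ref{lem:interval}]
If $J$ is empty, output the empty coloring. Otherwise we branch in two phases. Branches that become improper, or whose closure fails, are discarded.

\medskip\noindent\textit{First phase.} Let $p$ be a point just right of $J$. Every edge over $p$ has its left end in $J$. By Lemma~\ref{lem:top} we can list vertices of $J$, each exposed in $G$ minus its predecessors, until they cover all edges over $p$. Branch on their colors in this order. Halt a branch once it has colored three vertices $a<u<b$ of one class such that the color of $u$ differs from those of $a$ and $b$. Until then the colors in each class change at most once from left to right, so there are polynomially many branches. A branch that finishes the list is output, with $J_1=J$.

In a halted branch, take the closure. The vertices $a,u,b$ are exposed in the live graph. We claim that if $xy$ is a live edge over $u$ and $x\sim u$, then $x\in(a,b)$. Suppose not; by symmetry let $x<a$, so that $y>u$. Then $x\not\sim a$, hence $y\sim a$, and hence $y\not\sim u$. If $u$ was listed before $a$, the edge $ay$ contradicts the exposure of $u$ when it was listed. If $a$ was listed first, the edge $xu$ contradicts the exposure of $a$. This proves the claim.

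\medskip\noindent\textit{Second phase.} By the claim and Lemma~\ref{lem:top}, we can list live neighbors of $u$ in $(a,b)$, each exposed in the live graph minus its predecessors, until they cover all live edges over $u$. Branch on their colors in this order. Halt a branch once two of them, in the same class and on the same side of $u$, have different colors. Again there are polynomially many branches. A branch that finishes the list is output.

In a halted branch, take the closure. The two vertices are the pivot and the mate of an open state with the single wall $u$, where the pivot is the one closer to $u$. Its window lies in $(a,b)$. Run \textsf{ALG-Race} on this state.

Every $3$-coloring follows one of the branches. If this branch is halted in the first phase, then by the construction and Lemma~\ref{lem:race} the coloring extends an output that colors a vertex of $J$ and covers all edges over it. We let $J_1$ end at that vertex. The total running time is polynomial by Lemma~\ref{lem:race}.
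\end{proof}

\section{Concluding Remarks}

We have shown that minimum-cost list $3$-colorings of ordered outerstring graphs can be found in polynomial time. The exponent in our analysis exceeds $10^6$, so the result classifies the problem but does not give a practical algorithm. For circle graphs, the algorithm of~\cite{Lew26} is both simpler and much faster.

Two questions remain. First, our algorithm needs the order of the feet, and we do not know whether the unordered graph suffices. Second, the question left open in~\cite{BDPRZ26} concerns all ordered graphs that satisfy Observation~\ref{obs:cross}, and we answer it only for the outerstring ones. Our proof uses the strings in Lemmas~\ref{lem:pass} and~\ref{lem:top} and in the arguments around condition~\eqref{eq:stem}. Lemma~\ref{lem:top} already fails in the larger class, for the graph on $1<\dots<5$ with edges $13$, $14$, $24$, $25$ and $35$. It would be interesting to know whether that class admits a polynomial algorithm or a quasi-polynomial lower bound.

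\end{document}
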